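\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\DeclareMathOperator{\con}{\mathsf{con}}
\DeclareMathOperator{\ini}{\mathsf{ini}}
\DeclareMathOperator{\pre}{\mathsf{pre}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}} \newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}} \newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}} \newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}} \newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}} \newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}} \newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\vG}{\mathbf{G}} \newcommand{\vK}{\mathbf{K}}
\newcommand{\vN}{\mathbf{N}} \newcommand{\vR}{\mathbf{R}}
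\newcommand{\vV}{\mathbf{V}} \newcommand{\vW}{\mathbf{W}}
\newcommand{\gR}{\mathrel{\mathscr{R}}} \newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\sW}{\mathscr{W}} \newcommand{\sY}{\mathscr{Y}}
\newcommand{\frakL}{\mathfrak{L}}

\begin{document}

\title{Finiteness conditions for varieties of involution bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are only countably many varieties of bands, and all of them are finitely based.
It is shown that both statements fail for bands with involution: there are continuum many varieties, and some finite involution band is non-finitely based.
The failure begins immediately above the regular bands.
Every variety of regular bands with involution is finitely based, and it is Cross precisely when it excludes one specific almost Cross variety.
Every larger self-dual variety of bands supports continuum many varieties of involution bands.
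\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variety of algebras is \textit{finitely based} if finitely many identities define it, \textit{finitely generated} if one finite algebra generates it, and \textit{small} if it has finitely many subvarieties.
A variety with all three properties is \textit{Cross}, and a minimal variety that is not Cross is \textit{almost Cross}.

Idempotent semigroups, or \textit{bands}, are exceptionally well behaved with respect to these conditions.
By the theorem of Biryukov~\cite{Bir70}, Fennemore~\cite{Fen71}, and Gerhard~\cite{Ger70}, the varieties of bands form a countable distributive lattice, each of them is finitely based, and each proper one is Cross.
The same is true of idempotent monoids~\cite{Wis86}.

An \textit{involution band} is a band with a unary operation~${}^*$ such that
\[ (x^*)^* \approx x \quad\text{and}\quad (xy)^* \approx y^*x^*. \]
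Work on extending the theorem to involution bands began with Adair~\cite{Ada82}, who described all varieties that satisfy the additional identity $x \approx xx^*x$.
Dolinka~\cite{Dol00a,Dol00b} took up the problem without this identity and determined further parts of the lattice, including the finitely many varieties of normal bands with involution; see also the survey~\cite{CrvDol02}.
Outside the class of bands, an involution is known to be able to destroy a finite basis~\cite{GaoZhaLuo20} and to create continuum many subvarieties~\cite{Lee19}.
For involution bands, to the best of the author's knowledge, the basic questions have remained open.
Are there only countably many varieties?
Is every variety finitely based, or at least every finitely generated one?

The objective of this article is to answer these questions negatively and to determine where the negative answers begin.
The dividing line is the variety of \textit{regular} bands, defined by $xyxzx \approx xyzx$.
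(The word ``regular'' never refers here to the identity $x \approx xx^*x$.)
It is shown that all varieties of regular bands with involution are finitely based, and that exactly one of them is almost Cross, namely the variety~$\vG$ defined by $xx^* \approx x^*x$.
In contrast, the involution bands over any larger self-dual variety of bands form a variety with continuum many subvarieties, and the lattice of these subvarieties satisfies no nontrivial identity.
The variety of all idempotent involution monoids has the same two properties.

The method comes from the characterization of Cross varieties of $J$-trivial monoids by Gusev, Lee, and Zhang~\cite{GusLeeZha26}, which Gusev~\cite{Gus26} has since extended to all aperiodic monoids.
In their treatment of the variety $\mathbf{O} \cap \mathbf{J}_2$, arbitrary identities are reduced to a few special forms, the exclusion of an almost Cross variety forces one member of an infinite sequence of \textit{restrictive identities}, and that member leaves only finitely many special identities to choose from.
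This scheme is carried out for involution bands in Sections~\ref{sec: prelim} and~\ref{sec: almost}.
The words that make it work, and the accompanying notion of depth, are adapted from the variety~$\mathbf{F}$ of Gusev and Vernikov~\cite{GusVer18}, with the first occurrence of~$x^*$ taking the place of the second occurrence of~$x$.

The restrictive identities of~\cite{GusLeeZha26} resist shortening because adjacent separating variables are accompanied by different letters.
In Section~\ref{sec: nfb}, this device is used to give words a width in addition to a depth.
An identity then acts only on words that are at least as deep as its sides and no wider, and this produces the non-finitely based varieties.
The main results are assembled in Section~\ref{sec: main}.

\section{Preliminaries} \label{sec: prelim}

Standard notions of universal algebra can be found in Burris and Sankappanavar~\cite{BurSan81}, and the structure theory of bands in Petrich~\cite{Pet77}.
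The lattice of subvarieties of a variety~$\vV$ is denoted by $\frakL(\vV)$.

\subsection{Words and identities}

Fix a countably infinite set of \textit{variables}.
A \textit{letter} is a variable~$x$ or a symbol~$x^*$.
These two letters are distinct, each is the \textit{mate} of the other, and $(x^*)^*=x$.
A \textit{word} is a finite sequence of letters, and~$\bw^*$ is obtained by reversing~$\bw$ and replacing every letter with its mate.
Every identity of involution semigroups can be written as $\bu \approx \bv$ with nonempty words~$\bu$ and~$\bv$.
A \textit{substitution}~$\varphi$ sends variables to nonempty words and is extended by $\varphi(\bu\bv)=\varphi(\bu)\varphi(\bv)$ and $\varphi(\bu^*)=\varphi(\bu)^*$.
When involution monoids are considered, the empty word is allowed both in identities and as a value of a substitution.

An identity follows from a set~$\Sigma$ of identities if and only if one side can be turned into the other by finitely many steps
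\[ \ba\,\varphi(\bp)\,\bb \longleftrightarrow \ba\,\varphi(\bq)\,\bb, \]
where~$\ba$ and~$\bb$ are possibly empty and either $\bp \approx \bq$ or $\bp^* \approx \bq^*$ belongs to~$\Sigma$.
As in O.B.~Sapir~\cite{Sap20}, a set~$\sW$ of words is \textit{stable} for a variety~$\vV$ if $\bu \in \sW$ and $\vV \models \bu \approx \bv$ imply $\bv \in \sW$.

The set of letters that occur in~$\bw$ is denoted by $\con(\bw)$, and $\ini(\bw)$ is the word obtained by keeping only the first occurrence of each letter.
A word~$\bw$ is \textit{linear} if $\bw=\ini(\bw)$; for instance, $xyx^*$ is linear.
If $s \in \con(\bw)$ is not the first letter of~$\bw$, then $\pre_\bw(s)$ is the letter immediately before the first occurrence of~$s$.

A letter $s \in \con(\bw)$ is \textit{paired} in~$\bw$ if $s^* \in \con(\bw)$, and \textit{unpaired} otherwise.
A paired letter is \textit{opening} if its first occurrence precedes that of its mate, and \textit{closing} otherwise.
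If~$s$ is paired in~$\bp$, then every letter of~$\varphi(s)$ is paired in $\ba\varphi(\bp)\bb$.
This observation is used repeatedly.

\subsection{Varieties of bands}

In a band, $a \gR b$ means that $ab=b$ and $ba=a$, and $\gL$ is defined dually.
A band is \textit{normal} if it satisfies $xyzx \approx xzyx$.
A variety of bands is \textit{self-dual} if it contains the dual~$\overleftarrow{B}$ of each of its members~$B$.
The following facts are classical.

\begin{lemma}[\cite{Bir70,Fen71,Ger70,GreRee52,Pet77}] \label{L: bands}
\begin{enumerate}[\rm(i)]
\item Finitely generated bands are finite.
In every band, elements that are both $\gR$-related and $\gL$-related are equal, and $\bu\bv \gR \bu$ holds identically whenever $\con(\bv) \subseteq \con(\bu)$.
\item The relation~$\gR$ is a congruence on every regular band.
A semigroup identity holds in all regular bands if and only if its sides have the same sequence of first occurrences and the same sequence of last occurrences.
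It holds in all normal bands if and only if its sides have the same letters, the same first letter, and the same last letter.
\item A self-dual variety of bands either consists of normal bands or contains all regular bands.
Every proper subvariety of the variety of bands is finitely generated.
\end{enumerate}
\end{lemma}

By part~(i), a variety of involution bands is the join of its finitely generated subvarieties.
Hence it is finitely generated whenever it is small.

For a self-dual variety~$\vW$ of bands, let~$\vW^*$ be the variety of all involution bands whose underlying band lies in~$\vW$.

\begin{lemma} \label{L: W*}
Let~$\vW$ be any self-dual variety of bands.
\begin{enumerate}[\rm(i)]
\item An identity holds in~$\vW^*$ if and only if it holds in~$\vW$ when distinct letters are regarded as independent variables.
If~$\vW$ is finitely generated, then so is~$\vW^*$.
\item If~$\vW$ contains a non-regular band and $\vW^* \models \bu \approx \bv$, then $\ini(\bu)=\ini(\bv)$ and $\pre_\bu=\pre_\bv$.
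\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $B \in \vW$, the band $B \times \overleftarrow{B}$ with $(a,b)^*=(b,a)$ belongs to~$\vW^*$.
Given any map~$f$ from letters to~$B$, the assignment $x \mapsto (f(x),f(x^*))$ gives each word~$\bw$ a value with first coordinate~$f(\bw)$.
Both claims follow.

(ii) By part~(i), the identity can be treated as a semigroup identity of~$\vW$.
By Lemma~\ref{L: bands}, the variety~$\vW$ contains all regular bands, so $\ini(\bu)=\ini(\bv)$.
Suppose that $\pre_\bu(s) \neq \pre_\bv(s)$.
Send $\pre_\bv(s)$ to~$y$, every other letter that precedes~$s$ in $\ini(\bu)$ to~$x$, and all remaining letters to~$z$.
After multiplication on the left by~$xy$ and the use of idempotency, this gives an identity $xyxz\bw_1 \approx xyz\bw_2$ of~$\vW$, where~$\bw_1$ and~$\bw_2$ are words in $x,y,z$.
Hence $xyxzx \gR xyzx$ holds in~$\vW$ by Lemma~\ref{L: bands}(i).
Since~$\vW$ is self-dual, so does $xyxzx \gL xyzx$.
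Therefore $\vW \models xyxzx \approx xyzx$, a contradiction.
\end{proof}

\subsection{The variety $\vR$} \label{subsec: R}

Let~$\vR$ denote the variety of all regular bands with involution.
The goal of this subsection is to reduce the identities that define its subvarieties to two special forms and to compare the identities of these forms.

A congruence~$\sim$ on the semigroup of nonempty words is \textit{admissible} if it is preserved by all substitutions and $\bw \sim \ini(\bw)$ for all~$\bw$.
It is not required to be compatible with~${}^*$.
For $\vV \subseteq \vR$, write $\bu \sim_\vV \bv$ if~$\vV$ satisfies $\bu\bv \approx \bv$ and $\bv\bu \approx \bu$.

\begin{lemma} \label{L: admissible}
The map $\vV \mapsto {\sim_\vV}$ is an anti-isomorphism from $\frakL(\vR)$ onto the lattice of admissible congruences.
Moreover, $\vV \models \bu \approx \bv$ if and only if $\bu \sim_\vV \bv$ and $\bu^* \sim_\vV \bv^*$.
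\end{lemma}

\begin{proof}
The relation~$\sim_\vV$ is admissible by Lemma~\ref{L: bands}(ii).
Since the involution interchanges~$\gR$ and~$\gL$, the second statement follows from Lemma~\ref{L: bands}(i).
It remains to prove surjectivity.

Let~$\sim$ be admissible.
The pairs $(\bu,\bv)$ with $\bu \sim \bv$ and $\bu^* \sim \bv^*$ form a fully invariant congruence on the free involution semigroup, and it defines a subvariety~$\vV$ of~$\vR$.
If $\bu \sim_\vV \bv$, then $\bu \sim \bv\bu \sim \bu\bv\bu \sim \bu\bv \sim \bv$.
Conversely, let $\bu \sim \bv$, so that $\bu\bv \sim \bv$.
The substitution $\theta: x \mapsto x^*$ satisfies $\con(\theta(\bw))=\con(\bw^*)$, whence
\[ \bv^*\bu^* \sim \bv^*\theta(\bv)\bu^* \sim \bv^*\theta(\bu)\bu^* \sim \bv^*\theta(\bu) \sim \bv^*\theta(\bv) \sim \bv^*. \]
Thus $\vV \models \bu\bv \approx \bv$, and $\vV \models \bv\bu \approx \bu$ by symmetry.
\end{proof}

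A formal expression $\bu \sim \bv$ is called a \textit{relation}, and~$\vV$ \textit{satisfies} it if $\bu \sim_\vV \bv$.
The largest subvariety of~$\vV$ that satisfies a relation~$\sigma$ is denoted by $\vV\{\sigma\}$.
Write $\Sigma \vdash \sigma$ if every admissible congruence that contains the set~$\Sigma$ also contains~$\sigma$.
Two sets of relations are \textit{equivalent} if each implies the other in this sense.

An \textit{absorption} is a relation $\bu \sim \bu s$, where~$s$ is a letter not in $\con(\bu)$.
A \textit{swap} is a relation
\[ \bp xy\br \sim \bp yx\br, \]
where~$x$ and~$y$ are letters, $\bp$ and~$\br$ are possibly empty, and $\bp xy\br$ is linear.

\begin{lemma} \label{L: reduction}
Every relation is equivalent to a finite set of absorptions and swaps.
Up to equivalence, there are only finitely many absorptions.
\end{lemma}

\begin{proof}
A relation $\bu \sim \bv$ is equivalent to $\{\bu \sim \bu\bv,\ \bv \sim \bv\bu,\ \bu\bv \sim \bv\bu\}$, and $\bu \sim \bu\bv$ is equivalent to the set of absorptions $\bu \sim \bu s$ with $s \in \con(\bv) \setminus \con(\bu)$.
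So it can be assumed that~$\bu$ and $\bv=v_1v_2\cdots v_n$ are linear words in the same letters.

Put $\bw_j=\ini(v_1\cdots v_j\bu)$, so that $\bw_0=\bu$ and $\bw_n=\bv$.
Multiplying $\bu \sim \bv$ on the left by $v_1\cdots v_j$ gives $\bw_j \sim \bv$.
Hence $\bu \sim \bv$ is equivalent to the set of relations $\bw_{j-1} \sim \bw_j$, each of which has the form $\bp\bq y\br \sim \bp y\bq\br$ with $y=v_j$.
For any factorization $\bq=\bq_1\bq_2$, multiplying such a relation on the left by $\bp\bq_1$ gives $\bp\bq y\br \sim \bp\bq_1y\bq_2\br$.
The relation is therefore equivalent to the swaps that move~$y$ across~$\bq$ one letter at a time.

Now consider an absorption $\bu \sim \bu s$.
Identify all unpaired letters of~$\bu$ other than~$s^*$ with one of them, and all opening letters with one of them.
The result is an absorption $\bu_0 \sim \bu_0s$ in at most three variables with $\con(\bu_0) \subseteq \con(\bu)$.
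Multiplying it on the left by~$\bu$ recovers $\bu \sim \bu s$.
\end{proof}

Let~$\ba\br$ be a linear word with a distinguished suffix~$\br$.
In what follows, ``paired'', ``opening'', and ``closing'' refer to the whole word~$\ba\br$.
If~$\br$ has an unpaired letter, let~$s_0$ be the first one.
Given~$s_i$, let~$s_{i+1}$ be the first letter of~$\br$ that precedes~$s_i$ and whose mate follows~$s_i$, if there is one.
This process stops at some~$s_d$ and gives a factorization
\begin{equation} \label{D: decomposition}
\br=\bh\,\br_d\br_{d-1}\cdots\br_0,
\end{equation}
where~$\br_i$ begins with~$s_i$.
If~$\br$ has no unpaired letter, put $\bh=\br$ and $d=-1$.
No~$s_i$ is closing, so the construction yields the following properties:
\begin{enumerate}[\ (D1)]
\item every letter of~$\bh$ has its mate in~$\ba\bh$;
\item for $1 \leq i \leq d$, every letter of $\br_d\cdots\br_i$ has its mate in $\ba\bh\br_d\cdots\br_{i-1}$, and~$s_i^*$ occurs in~$\br_{i-1}$ after~$s_{i-1}$.
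\end{enumerate}

Consider a swap $\sigma: \bp xy\br \sim \bp yx\br$, and form~\eqref{D: decomposition} with $\ba=\bp xy$.
The number~$d$ is the \textit{depth} of~$\sigma$.
Write $\bh=\bh_1\bh_2$, where~$\bh_2$ begins with the first opening letter of~$\bh$ and is empty if there is none.
The mates of the letters of~$\bh_1$ all lie in~$\bp xy$.
Cut~$\bh_1$ immediately before and after any occurrence of~$x^*$ or~$y^*$, thereby obtaining at most five nonempty pieces.
The \textit{blocks} of~$\sigma$ are, in order, the words~$\bp$, $x$, and~$y$, the pieces of~$\bh_1$, the word~$\bh_2$ if it is nonempty, and the \textit{tail blocks} $\br_d,\ldots,\br_0$.
A block inside~$\bh$ is thus of one of four \textit{kinds}: the letter~$x^*$, the letter~$y^*$, a product of mates of letters of~$\bp$, or~$\bh_2$.

The four \textit{landmarks} of~$\sigma$, any of which may fail to exist, are
\begin{enumerate}[\ (L1)]
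\item the block containing~$x^*$;
\item the block containing~$y^*$;
\item the first block containing the mate of a letter of~$\bp$;
\item the first block containing a closing letter.
\end{enumerate}
The \textit{shape} of~$\sigma$ records whether~$\bp$ is empty, whether $d=-1$, and the sequence of kinds of the blocks inside~$\bh$.
For each landmark, it also records that the landmark does not exist, or that it is a tail block, or which block of $\bp xy\bh$ it is.
There are only finitely many shapes.
The \textit{weight} of~$\sigma$ is $(d+1,i_1,i_2,i_3,i_4)$, where $i_j=i$ if the $j$th landmark is~$\br_i$, and $i_j=0$ if that landmark is not a tail block.
Weights are compared coordinatewise.

\begin{lemma} \label{L: comparison}
If two swaps~$\sigma$ and~$\sigma'$ have the same shape and the weight of~$\sigma$ is at most that of~$\sigma'$, then $\sigma \vdash \sigma'$.
\end{lemma}

\begin{proof}
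Use primes for everything associated with~$\sigma'$, so that its left side is $\bw'=\bp'x'y'\br'$.
If $d \geq 0$, merge the blocks $\br'_{d'},\ldots,\br'_d$ into a single block, renamed~$\br'_d$.
The blocks~$\bb$ of~$\sigma$ now correspond in order to the blocks~$\bb'$ of~$\sigma'$.
If~$\bb$ is a landmark of~$\sigma$, then the same landmark of~$\sigma'$ lies in or before~$\bb'$.

Let $C(\bb)$ be the set of letters that occur in~$\bw'$ in or before~$\bb'$.
It suffices to find a substitution~$\varphi$ such that
\begin{enumerate}[\ (a)]
\item $\con(\varphi(s)) \subseteq C(\bb)$ for every letter~$s$ of every block~$\bb$;
\item $\varphi$ sends the first letter of every block $\bb \neq \bp$ to~$\bb'$.
\end{enumerate}
Indeed, in that case
\[ \ini\big(\bp'\varphi(\bp xy\br)\big)=\bp'x'y'\br' \quad\text{and}\quad \ini\big(\bp'\varphi(\bp yx\br)\big)=\bp'y'x'\br'. \]
The substitution is defined as follows, and in each case~(a) is checked for both a letter and its mate.
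\begin{enumerate}[\ (1)]
\item Put $\varphi(x)=x'$ and $\varphi(y)=y'$.
By (L1), the equality $y=x^*$ implies $y'=(x')^*$, so this is consistent.
Condition~(a) holds for~$x^*$ and~$y^*$ by (L1) and (L2).
\item If~$s$ lies in a piece~$\bb$ of~$\bh_1$ other than~$x^*$ and~$y^*$, put $\varphi(s)=\bb'$.
Here~$s^*$ lies in~$\bp$, and the mates of the letters of~$\bb'$ lie in~$\bp'$.
\item If~$s$ is an opening letter of~$\bh_2$, put $\varphi(s)=\bh_2'$.
Here~$s^*$ lies in~$\bh_2$, and~(a) follows from (D1) for~$\sigma'$.
\item If~$s$ lies in~$\br_i$ and either is unpaired or has its mate in~$\br_{i-1}$, put $\varphi(s)=\br_i'$.
Condition~(a) follows from (D2) for~$\sigma'$.
\item If an opening letter~$s$ and its mate lie in the same~$\br_i$, let~$\varphi(s)$ be the first closing letter of~$\bw'$.
By (L4), this letter and its mate belong to $C(\br_i)$.
\item If~$s$ is an unpaired letter of~$\bp$, let~$\varphi(s)$ be any letter of~$\bp'$.
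\item Every variable of~$\sigma$ not yet treated has its opening letter~$s$ in~$\bp$.
Let~$\varphi(s)$ be the letter of~$\bp'$ whose mate occurs earliest in~$\bw'$.
By (L3), this letter exists and~(a) holds.
\end{enumerate}
Condition~(b) follows from (1)--(4).
\end{proof}

\begin{proposition} \label{P: R}
\begin{enumerate}[\rm(i)]
\item Every subvariety of~$\vR$ is finitely based.
\item For each~$k$, there are only finitely many inequivalent swaps of depth at most~$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let~$\Sigma$ be any set of swaps.
By Dickson's lemma, the weights of the members of~$\Sigma$ with a given shape have only finitely many minimal elements.
Hence~$\Sigma$ is equivalent to a finite subset by Lemma~\ref{L: comparison}.
The result now follows from Lemmas~\ref{L: admissible} and~\ref{L: reduction}.

(ii) Such swaps have only finitely many shapes and weights, so Lemma~\ref{L: comparison} applies.
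\end{proof}

\section{A non-finitely generated almost Cross variety} \label{sec: almost}

This section introduces the relations that play the part of the restrictive identities of~\cite{GusLeeZha26}, together with the variety whose exclusion forces one of them.

\subsection{The varieties $\vR\{\kappa_k\}$}

For $k \geq 0$, let
\[ \bc_k=z_{k-1}z_k^* \cdot z_{k-2}z_{k-1}^* \cdots z_0z_1^*, \]
so that~$\bc_0$ is empty, and define the relation
\[ \kappa_k:\quad ee^*z_{k+1} \cdot z_kz_{k+1}^* \cdot \bc_k \ \sim\ ee^*z_{k+1} \cdot z_{k+1}^*z_k \cdot \bc_k. \]
Raising every index by one and multiplying on the right by $z_0z_1^*$ shows that $\kappa_k \vdash \kappa_{k+1}$.

\begin{proposition} \label{P: kappa Cross}
For each $k \geq 0$, every subvariety of $\vR\{\kappa_k\}$ is Cross.
\end{proposition}

\begin{proof}
By Proposition~\ref{P: R}(i), it suffices to prove that $\vR\{\kappa_k\}$ is small.
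In view of Lemma~\ref{L: reduction} and Proposition~\ref{P: R}(ii), this follows once every swap of depth $d \geq k+2$ is shown to be equivalent, in the presence of~$\kappa_k$, to a swap of depth~$k$.

Let $\bp xy\br \sim \bp yx\br$ be such a swap, with~$\br$ as in~\eqref{D: decomposition}.
Let~$\ba$ be either of the words
\[ \bp xy\bh\br_d\cdots\br_{k+1} \quad\text{and}\quad \bp yx\bh\br_d\cdots\br_{k+1}. \]
Let~$\bg$ be the product, in order, of those letters of~$\br_k$ whose mates occur in~$\ba$; it is nonempty because it contains~$s_{k+1}^*$.
Let~$\tilde\br_k$ be obtained from~$\br_k$ by deleting these letters.
In~$\kappa_k$, make the substitution
\[ e \mapsto s_{k+2}, \qquad z_{k+1} \mapsto \bg^*, \qquad z_i \mapsto \br_i \quad (0 \leq i \leq k), \]
and multiply on the left by~$\ba$.
The letters of $s_{k+2}s_{k+2}^*\bg^*$ occur in~$\ba$, and by (D2) no factor~$\br_i^*$ contributes a new letter.
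Hence
\[ \kappa_k \vdash \ba\br_k\br_{k-1}\cdots\br_0 \sim \ba\bg\tilde\br_k\br_{k-1}\cdots\br_0. \]
So on both sides of the swap, the suffix~$\br$ can be replaced by $\bh\br_d\cdots\br_{k+1}\bg\tilde\br_k\br_{k-1}\cdots\br_0$.
For this suffix, the letters $s_0,\ldots,s_k$ are the same as before, while every letter of the suffix that precedes~$s_k$ has its mate before~$s_k$.
The new swap therefore has depth~$k$.
\end{proof}

\subsection{The variety $\vG$}

Let~$\vG$ denote the subvariety of~$\vR$ defined by the identity
\[ xx^* \approx x^*x. \]
Each side is fixed by the involution, so $\vG=\vR\{xx^* \sim x^*x\}$ by Lemma~\ref{L: admissible}.

\begin{lemma} \label{L: exclusion}
Let~$\vV$ be any subvariety of~$\vR$ such that $\vG \nsubseteq \vV$.
Then~$\vV$ satisfies~$\kappa_k$ for some $k \geq 0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L: admissible} and~\ref{L: reduction}, the variety~$\vV$ satisfies an absorption or a swap~$\sigma$ that fails in~$\vG$.

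\medskip

\noindent\textsc{Case~1}: $\sigma$ is an absorption $\bu \sim \bu s$.
Send~$s$ to~$z_1^*$ and every other variable to~$e$, and multiply on the left by $ee^*z_1$.
This gives $ee^*z_1 \sim ee^*z_1z_1^*$.
Multiplying on the right by $z_0z_1^*$ gives~$\kappa_0$.

\medskip

\noindent\textsc{Case~2}: $\sigma$ is a swap $\bp xy\br \sim \bp yx\br$.
This time, apply the construction~\eqref{D: decomposition} to the longer suffix $xy\br$ of $\bp xy\br$, so that $xy\br=\bh\br_d\cdots\br_0$.

Suppose that $\bh=xy\bq$ for some possibly empty~$\bq$.
The words $\bu=xy\bq\bh^*$ and $\bv=yx\bq\bh^*$ have the same set of letters, and this set is closed under taking mates.
Substituting $\bu\bv^*$ for the variable in $xx^* \sim x^*x$ thus gives $\bu \sim_\vG \bv$.
But $\ini(\bp\bu\br)=\bp xy\br$ and $\ini(\bp\bv\br)=\bp yx\br$ by (D1), so~$\vG$ satisfies~$\sigma$, a contradiction.

Therefore~$\bh$ has at most one letter, so that $d \geq 0$ and $s_d \in \{x,y\}$.
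Let~$k$ be least with $s_k \in \{x,y\}$, and let~$c$ be the other one of~$x$ and~$y$.
By (D2), the letters $s_{k-1},s_k^*,\ldots,s_0,s_1^*$ occur in~$\br$ in this order, while~$s_0^*$ does not occur in~$\sigma$.
In particular, the letters $c,s_0,\ldots,s_k$ involve distinct variables.
Send~$s_i$ to~$z_i$ for $0 \leq i \leq k$, send~$c$ to~$z_{k+1}^*$, and send all other variables to~$e$.
Multiplying the result on the left by $ee^*z_{k+1}$ gives~$\kappa_k$, possibly with its sides interchanged.
\end{proof}

\begin{lemma} \label{L: strict}
For each $k \geq 0$, the variety $\vG\{\kappa_{k+1}\}$ does not satisfy~$\kappa_k$.
\end{lemma}

\begin{proof}
For any word~$\bw$, put $U_0(\bw)=\con(\bw)$.
Let $U_{i+1}(\bw)$ be the set of letters of the longest prefix of~$\bw$ in which every letter has its mate in $U_i(\bw)$.
These sets depend only on $\ini(\bw)$, and $U_{i+1}(\bw) \subseteq U_i(\bw)$ by induction.
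For either side of~$\kappa_k$ and $0 \leq i \leq k$, the set~$U_{i+1}$ consists of the letters that precede~$z_i$.
Thus~$z_{k+1}^*$ belongs to~$U_{k+1}$ for the right side but not for the left side.
It remains to show that~$U_{k+1}$ is unchanged by an application of $xx^* \sim x^*x$ or~$\kappa_{k+1}$.

Such an application replaces $\bw=\ba\bu\bb$ with $\bw'=\ba\bv\bb$, where $\con(\bu)=\con(\bv)$ and~$\bb$ has prefixes $\bb_0,\ldots,\bb_{k+1}$ such that
\begin{equation} \label{D: mates}
\con\big((\bu\bb_{i+1})^*\big) \subseteq \con(\ba\bu\bb_i), \qquad 0 \leq i \leq k.
\end{equation}
For $xx^* \sim x^*x$, take $\{\bu,\bv\}=\{\varphi(xx^*),\varphi(x^*x)\}$ and let every~$\bb_i$ be empty.
For~$\kappa_{k+1}$, take $\{\bu,\bv\}=\{\varphi(z_{k+1}z_{k+2}^*),\varphi(z_{k+2}^*z_{k+1})\}$, let~$\bb_{k+1}$ be empty, and put $\bb_i=\varphi(z_kz_{k+1}^*\cdots z_iz_{i+1}^*)$ for $i \leq k$.

The following statement is now proved by induction on $i \leq k+1$: the words~$\bw$ and~$\bw'$ have the same set~$U_i$, and $\con(\ba^*) \subseteq U_i$ implies $\con(\ba\bu\bb_i) \subseteq U_i$.
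This is clear for $i=0$, so assume it for some $i \leq k$.
If $\con(\ba^*) \nsubseteq U_i$, then the two prefixes that define~$U_{i+1}$ are the same prefix of~$\ba$, and $\con(\ba^*) \nsubseteq U_{i+1}$.
If $\con(\ba^*) \subseteq U_i$, then by~\eqref{D: mates}, every letter of $\ba\bu\bb_{i+1}$ has its mate in~$U_i$.
The two prefixes are then $\ba\bu\bd$ and $\ba\bv\bd$ for a common prefix~$\bd$ of~$\bb$ that extends~$\bb_{i+1}$.
In both cases the statement holds for $i+1$.
\end{proof}

\begin{proposition} \label{P: G}
The variety~$\vG$ is almost Cross, and it is neither small nor finitely generated.
\end{proposition}

\begin{proof}
Every proper subvariety of~$\vG$ is Cross by Lemma~\ref{L: exclusion} and Proposition~\ref{P: kappa Cross}.
By Lemma~\ref{L: strict}, the chain
\[ \vG\{\kappa_0\} \subset \vG\{\kappa_1\} \subset \vG\{\kappa_2\} \subset \cdots \]
is strictly increasing.
Its join is not small and so must be~$\vG$, which is therefore almost Cross.
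A free algebra of~$\vG$ of finite rank is finite, and any two of its elements are distinguished by some member of the chain.
Hence this algebra belongs to some $\vG\{\kappa_k\}$.
The same then holds for every finite member of~$\vG$, so none of them generates~$\vG$.
\end{proof}

\section{Non-finitely based varieties} \label{sec: nfb}

This section shows that Proposition~\ref{P: R}(i) does not extend beyond regular bands.

\subsection{The varieties $\vK_\pi$} \label{subsec: K}

Let $\sY=\{y_0,y_1,y_2,\ldots\}$, and let the variables $t$, $z$, $z_{\ell,h}$, and~$y_h$ all be distinct.
Two settings are treated together.
Each consists of a variety~$\vK$ and a rule that assigns a \textit{mark}, possibly undefined, to each letter~$s$ of a word~$\bw$.
\begin{enumerate}
\item[(S)] $\vK=\vW^*$, where~$\vW$ is a self-dual variety of bands that contains a non-regular band.
The mark of~$s$ is $\pre_\bw(s)$.
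\item[(M)] $\vK$ is the variety of all idempotent involution monoids.
The mark of~$s$ is the last letter from~$\sY$ that occurs before the first occurrence of~$s$.
\end{enumerate}

\begin{lemma} \label{L: marks}
\begin{enumerate}[\rm(i)]
\item If $\vK \models \bw \approx \bw'$, then $\ini(\bw)=\ini(\bw')$ and every letter has the same mark in~$\bw$ and~$\bw'$.
\item Suppose that $\bw=\ba\bg\bc\bd\bb$ and $\bw'=\ba\bg'\bc\bd\bb$ with $\con(\bg\bg') \subseteq \con(\bd) \subseteq \con(\ba)$.
Then $\ini(\bw)=\ini(\bw')$, and every letter whose first occurrence is not in~$\bc$ has the same mark in~$\bw$ and~$\bw'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In setting~(S), this is Lemma~\ref{L: W*}(ii).
In setting~(M), replacing a factor~$\bu$ with~$\bu^2$ changes neither the order of first occurrences nor any mark.

(ii) If~$\bd$ is empty, then $\bw=\bw'$, so assume that it is not.
All first occurrences lie in~$\ba$, $\bc$, or~$\bb$, and only those in~$\bb$ need attention.
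In setting~(S), their marks are read from~$\bd\bb$.
The same is true in setting~(M) if~$\bd$ contains a letter from~$\sY$.
If it does not, then neither does~$\bg\bg'$, and again no mark changes.
\end{proof}

For $1 \leq j \leq n$, define
\[ \bu_{n,j}=\by\, y_jz\,\by \cdot \ba_n\bb_{n+1} \cdot \ba_{n-1}\bb_n \cdots \ba_1\bb_2 \cdot \ba_0\bb_1, \]
where $\by=y_0y_1\cdots y_n$, \ $\ba_0=t$, \ $\bb_{n+1}=z^*$, and
\[ \ba_\ell=\prod_{h=0}^n (y_hz_{\ell,h}), \qquad \bb_\ell=\prod_{h=0}^n z_{\ell,h}^*, \qquad 1 \leq \ell \leq n. \]
The opening letters of~$\bu_{n,j}$ are~$z$ and the letters~$z_{\ell,h}$, and its unpaired letters are $t,y_0,\ldots,y_n$.
Give~$z$ the \textit{level} $n+1$, give~$z_{\ell,h}$ the level~$\ell$, and give~$t$ the level~$0$.

Let~$\sW_{n,j}$ be the set of words~$\bw$ such that $\ini(\bw)=\ini(\bu_{n,j})$ and every opening letter has the same mark in~$\bw$ as in~$\bu_{n,j}$.
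In both settings, these marks are~$y_j$ for~$z$ and~$y_h$ for~$z_{\ell,h}$.
The sets~$\sW_{n,j}$ are pairwise disjoint, and every $\bw \in \sW_{n,j}$ has the following properties:
\begin{enumerate}[\ (W1)]
\item between the first occurrences of an opening letter of level~$\ell$ and of its mate lie the first occurrences of all letters of level $\ell-1$;
\item between the first occurrences of any two opening letters lies a letter from~$\sY$.
\end{enumerate}
In setting~(M), property (W2) holds because consecutive opening letters have different marks.

\begin{lemma} \label{L: rigid}
Suppose that $\bw=\bp\,\varphi(\bu_{m,i})\,\bq$ belongs to~$\sW_{n,j}$ and that $\bw'=\bp\,\varphi(\bu_{m,k})\,\bq$ does not.
Then $m=n$, $i=j$, and $\bw' \in \sW_{n,k}$.
\end{lemma}

\begin{proof}
In this proof, $\by$, $\ba_\ell$, and~$\bb_\ell$ denote factors of~$\bu_{m,i}$.
Each opening letter~$r$ of~$\bu_{m,i}$ occurs in it once.
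Call the corresponding factor~$\varphi(r)$ of~$\bw$ a \textit{slot}, and give this slot the level of~$r$.

Apply Lemma~\ref{L: marks}(ii) with $\bg=\varphi(y_i)$, $\bg'=\varphi(y_k)$, $\bc=\varphi(z)$, and $\bd=\varphi(\by)$.
Since $\bw' \notin \sW_{n,j}$, some opening letter~$s$ of~$\bw$ first occurs in the slot~$\varphi(z)$.
Let~$\ell$ be the level of~$s$.

The letters of a slot are paired in~$\bw$, so no slot contains~$t$ or a letter from~$\sY$.
Hence by (W2),
\begin{enumerate}[\ (a)]
\item each slot contains the first occurrence of at most one opening letter of~$\bw$.
\end{enumerate}
Consider the part of~$\bw$ that begins with~$\varphi(z)$ and ends just before~$\varphi(t)$.
In this part, the factors $\varphi(y_h)$ contain no first occurrences.
A letter that first occurs in a factor $\varphi(\bb_\mu)$ is closing, because its mate occurs in an earlier slot.
Therefore~$t$ does not first occur in this part, and any opening letter that does so lies in a slot.

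Suppose now that an opening letter of level~$\lambda$ first occurs in a slot of level $\mu \geq 2$.
Its mate occurs in $\varphi(\bb_\mu)$, which precedes~$\varphi(t)$ and all slots of level less than $\mu-1$.
So by (W1),
\begin{enumerate}[\ (a)]
\item[(b)] $\lambda \geq 2$, and all $n+1$ letters of~$\bw$ of level $\lambda-1$ first occur in slots of level at least $\mu-1$.
\end{enumerate}
The slot~$\varphi(z)$ has level $m+1$.
Applying~(b) $m$ times, starting from~$s$, gives $m+1 \leq \ell \leq n+1$.
On the other hand, by~(a) and the first application of~(b), the $n+1$ letters of level $\ell-1$ first occur in distinct slots among $\varphi(z_{m,0}),\ldots,\varphi(z_{m,m})$, so that $n \leq m$.
Consequently, $m=n$ and $s=z$, and each~$z_{n,h}$ first occurs in the slot $\varphi(z_{n,h})$.

Let $1 \leq h \leq n$ and consider the factor $\varphi(z_{n,h-1})\varphi(y_h)\varphi(z_{n,h})$ of~$\bw$.
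The marks of~$z_{n,h-1}$ and~$z_{n,h}$ are~$y_{h-1}$ and~$y_h$, and slots contain no letters from~$\sY$.
Hence in setting~(S) the last letter of~$\varphi(y_h)$ is~$y_h$, and in setting~(M) its last letter from~$\sY$ is~$y_h$.
In setting~(S), the slot~$\varphi(z)$ also begins with~$z$, because $\pre_\bw(z) \in \sY$.
So in both settings the mark of~$z$ is~$y_i$ in~$\bw$ and~$y_k$ in~$\bw'$; in particular, $i=j$.
By~(a) and Lemma~\ref{L: marks}(ii), the marks of the other opening letters are unchanged, whence $\bw' \in \sW_{n,k}$.
\end{proof}

For $1 \leq i,k \leq n$, define the identity
\[ \alpha_{n,i,k}:\quad \bu_{n,i}\bu_{n,1} \approx \bu_{n,k}\bu_{n,1}. \]
Let~$\Pi_n$ be the lattice of equivalence relations on $\{1,\ldots,n\}$, and put $\Pi=\prod_{n \geq 1}\Pi_n$.
For $\pi=(\pi_n) \in \Pi$, let~$\vK_\pi$ be the subvariety of~$\vK$ defined by all~$\alpha_{n,i,k}$ with $(i,k) \in \pi_n$.
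Encoding partitions by identities in this way is a standard technique; see Burris and Nelson~\cite{BurNel71} and Gusev and Lee~\cite{GusLee20}.

\begin{proposition} \label{P: K}
In both settings, some sublattice of $\frakL(\vK)$ maps homomorphically onto the dual of~$\Pi$.
Consequently, $\frakL(\vK)$ has the cardinality of the continuum and satisfies no nontrivial lattice identity.
\end{proposition}

\begin{proof}
Say that a variety~$\vV$ has \textit{type}~$\pi$ if $\vV \subseteq \vK_\pi$ and the set $\bigcup_{j \in J}\sW_{n,j}$ is stable for~$\vV$ whenever~$J$ is a class of some~$\pi_n$.
In that case~$\vV$ satisfies~$\alpha_{n,i,k}$ precisely when $(i,k) \in \pi_n$, so a variety has at most one type.

The variety~$\vK_\pi$ has type~$\pi$.
Indeed, the identities of~$\vK$ preserve every~$\sW_{n,j}$ by Lemma~\ref{L: marks}(i), and an application of~$\alpha_{m,i,k}$ with $(i,k) \in \pi_m$ preserves the required unions by Lemma~\ref{L: rigid}.
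It remains to consider the starred identity
\[ \bu_{m,1}^*\bu_{m,i}^* \approx \bu_{m,1}^*\bu_{m,k}^*. \]
Its sides differ only in their suffixes $y_i^*\by^*$ and $y_k^*\by^*$, and all letters of~$\by^*$ occur in~$\bu_{m,1}^*$.
So it preserves every~$\sW_{n,j}$ by Lemma~\ref{L: marks}(ii), with~$\bc$ empty and $\bd=\varphi(\by^*)$.

Now let~$\vV$ and~$\vV'$ have types~$\pi$ and~$\pi'$.
Then $\vV \vee \vV' \subseteq \vK_{\pi\wedge\pi'}$.
Each union associated with $\pi \wedge \pi'$ is the intersection of a set stable for~$\vV$ with a set stable for~$\vV'$, so it is stable for $\vV \vee \vV'$.
Hence $\vV \vee \vV'$ has type $\pi \wedge \pi'$.
Further, $\vV \cap \vV' \subseteq \vK_{\pi\vee\pi'}$ by transitivity.
Each union associated with $\pi \vee \pi'$ is stable for both varieties, and so for their intersection.
Hence $\vV \cap \vV'$ has type $\pi \vee \pi'$.
The varieties that have a type thus form the required sublattice.

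Finally, $\Pi$ has the cardinality of the continuum, there are only countably many identities, and no nontrivial lattice identity holds in all the lattices~$\Pi_n$ by a theorem of Sachs~\cite{Sac61}.
\end{proof}

\subsection{The variety $\vN$}

Call a letter $s \in \con(\bw)$ \textit{exposed} in~$\bw$ if some unpaired letter first occurs at or after the first occurrence of~$s$ and before every occurrence of~$s^*$.
This depends only on $\ini(\bw)$.
Unpaired letters are exposed, and closing letters are not.
Write $\bu \equiv \bv$ if $\ini(\bu)=\ini(\bv)$ and the functions $\pre_\bu$ and $\pre_\bv$ agree on all exposed letters.

Let~$\vN$ be the variety of involution semigroups defined by all identities $\bu \approx \bv$ such that
\begin{equation} \label{D: N}
\bu \equiv \bv \quad\text{and}\quad \bu^* \equiv \bv^*.
\end{equation}
Since $x^2 \approx x$ is one of them, $\vN$ consists of involution bands.

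\begin{lemma} \label{L: N}
\begin{enumerate}[\rm(i)]
\item Let $\bu \approx \bv$ satisfy~\eqref{D: N}, and put $\bw=\ba\varphi(\bu)\bb$ and $\bw'=\ba\varphi(\bv)\bb$.
Then $\ini(\bw)=\ini(\bw')$.
If~$s$ is not closing in~$\bw$ and $\pre_\bw(s) \neq \pre_{\bw'}(s)$, then~$s$ is opening, and every first occurrence in~$\bw$ between those of~$s$ and~$s^*$ lies in the image of the first occurrence of a paired letter of~$\bu$.
\item The identities of~$\vN$ are precisely those that satisfy~\eqref{D: N}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A first occurrence in~$\bw$ lies in~$\ba$, in~$\bb$, or in the image of the first occurrence of a letter of~$\bu$.
The same holds for~$\bw'$ and~$\bv$, so $\ini(\bw)=\ini(\bw')$.
The words~$\bu$ and~$\bv$ have the same first letter and the same last letter.
Hence the first occurrence of~$s$ must be at the beginning of the image of the first occurrence of a letter~$r$ with $\pre_\bu(r) \neq \pre_\bv(r)$.

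The letter~$r$ is not exposed in~$\bu$, so it is paired.
It is not closing, for otherwise~$s$ would be closing.
Thus every letter of~$\bu$ whose first occurrence lies from that of~$r$ to that of~$r^*$ is paired.
Since~$s^*$ occurs in $\varphi(r^*)$, the claim follows.

(ii) In the situation of part~(i), all letters that first occur between~$s$ and~$s^*$ are paired in~$\bw$, so~$s$ is not exposed.
Therefore $\bw \equiv \bw'$.
The same argument applied to $\bu^* \approx \bv^*$ gives $\bw^* \equiv (\bw')^*$.
Hence the equivalence relation~\eqref{D: N} is closed under deduction.
\end{proof}

The second half of the next proof follows the syntactic method of Perkins~\cite{Per69}.

\begin{proposition} \label{P: N}
The variety~$\vN$ is finitely generated and non-finitely based.
\end{proposition}

\begin{proof}
A failure of $\bu \equiv \bv$ is witnessed by at most four letters.
If $\ini(\bu) \neq \ini(\bv)$, then one or two letters suffice.
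Otherwise, take an exposed letter~$s$, an unpaired letter that exposes it, and the distinct letters $\pre_\bu(s)$ and $\pre_\bv(s)$.
The failure persists when all other variables are replaced with a single new one.
By Lemma~\ref{L: N}(ii), the variety~$\vN$ is therefore generated by its free algebra of rank five, which is finite.

For $n \geq 1$, put
\[ \bd_n=z\bigg(\prod_{h=1}^n xz_h\bigg)z^*t\prod_{h=1}^n z_h^*, \qquad \bp_n=xy\bd_n, \qquad \bq_n=xyx\bd_n. \]
Since~$z$ is not exposed in~$\bp_n$, the identity $\bp_n\bp_n \approx \bq_n\bp_n$ satisfies~\eqref{D: N}.
The value of $\pre(z)$ is~$y$ on its left side and~$x$ on its right side.
So any deduction of it from a basis of~$\vN$ contains a step from $\bw=\ba\varphi(\bu)\bb$ to $\bw'=\ba\varphi(\bv)\bb$ such that $\bu \approx \bv$ or $\bu^* \approx \bv^*$ is in the basis, $\bw \equiv \bp_n$, and $\pre_\bw(z) \neq \pre_{\bw'}(z)$.

By Lemma~\ref{L: N}(i), each~$z_h$ first occurs in~$\varphi(r_h)$ for some paired letter~$r_h$ of~$\bu$.
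The letter~$z_h$ is exposed by~$t$, so $\pre_\bw(z_h)=x$.
But~$x$ is unpaired in~$\bw$ and so does not occur in~$\varphi(r_h)$.
Hence~$\varphi(r_h)$ begins with~$z_h$, and the letters $r_1,\ldots,r_n$ are distinct.
Thus for every~$n$, the basis contains an identity with at least~$n$ distinct letters, and so it is infinite.
\end{proof}

\section{Characterization of Cross varieties and main results} \label{sec: main}

\begin{theorem} \label{T: regular}
Every variety~$\vV$ of regular bands with involution is finitely based, and the following conditions on~$\vV$ are equivalent\textup:
\begin{enumerate}[\rm(a)]
\item $\vV$ is Cross\textup;
\item $\vV$ is small\textup;
\item $\vV$ excludes the variety~$\vG$\textup;
\item $\vV$ satisfies~$\kappa_k$ for some $k \geq 0$.
\end{enumerate}
In particular, $\vG$ is the only almost Cross variety of regular bands with involution.
\end{theorem}

\begin{proof}
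The first claim is Proposition~\ref{P: R}(i).
The implication (a)$\Rightarrow$(b) is trivial.
The implications (b)$\Rightarrow$(c), (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) follow from Proposition~\ref{P: G}, Lemma~\ref{L: exclusion}, and Proposition~\ref{P: kappa Cross}, respectively.
The variety~$\vG$ is almost Cross by Proposition~\ref{P: G}, and every non-Cross subvariety of~$\vR$ contains it.
\end{proof}

\begin{theorem} \label{T: trichotomy}
For any self-dual variety~$\vW$ of bands, exactly one of the following holds\textup:
\begin{enumerate}[\rm(i)]
\item $\vW$ consists of normal bands and $\frakL(\vW^*)$ is finite\textup;
\item $\vW$ is the variety of regular bands and $\frakL(\vW^*)$ is countably infinite\textup;
\item $\vW$ contains a non-regular band, and $\frakL(\vW^*)$ has the cardinality of the continuum and satisfies no nontrivial lattice identity.
\end{enumerate}
All subvarieties of~$\vW^*$ are finitely based if and only if~$\vW$ consists of regular bands.
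\end{theorem}

\begin{proof}
By Lemma~\ref{L: bands}(iii), the three conditions on~$\vW$ are exhaustive.
Normal bands with involution satisfy~$\kappa_0$ by Lemma~\ref{L: bands}(ii), so the finiteness in~(i), which is due to Dolinka~\cite{Dol00b}, also follows from Theorem~\ref{T: regular}.
In case~(ii), the lattice is countable by Proposition~\ref{P: R}(i) and infinite by Proposition~\ref{P: G}.
Case~(iii) is Proposition~\ref{P: K} in setting~(S).
Since only countably many varieties are finitely based, the last claim follows.
\end{proof}

\begin{theorem} \label{T: examples}
\begin{enumerate}[\rm(i)]
\item Some finite involution band is non-finitely based.
\item Some finite involution band generates a variety with continuum many subvarieties.
\item There are continuum many varieties of idempotent involution monoids, and their lattice satisfies no nontrivial identity.
\end{enumerate}
\end{theorem}

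\begin{proof}
Part~(i) is Proposition~\ref{P: N}, and part~(iii) is Proposition~\ref{P: K} in setting~(M).
For part~(ii), choose a finite non-regular band~$B$ and let~$\vW$ be generated by $B \times \overleftarrow{B}$.
Then~$\vW^*$ is finitely generated by Lemma~\ref{L: W*}(i), and Theorem~\ref{T: trichotomy}(iii) applies.
\end{proof}

\begin{remark}
The restriction to regular bands in Theorem~\ref{T: regular} cannot be dropped from its first claim, by Theorem~\ref{T: trichotomy}.
A characterization of the Cross varieties among all varieties of involution bands is not obtained here.
\end{remark}

\end{document}
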